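\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ent}{Ent}

\title{On Hadamard matrices with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a real or complex Hadamard matrix of order $n\geq 8$. We bound the order of its automorphism group by an explicit function of $n$, with no transitivity assumption, and show that the bound is attained exactly by the Sylvester matrices. In particular, the Sylvester matrix is the unique most symmetric Hadamard matrix of order $2^k$ for every $k\geq 3$. Every other matrix misses the bound by a factor of at least a constant times $\sqrt n$. We also show that the most symmetric bent functions are exactly the quadratic ones.
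\end{abstract}

\maketitle

\section{Introduction}

A Hadamard matrix of order $n$ is an $n\times n$ complex matrix $H$ with entries of modulus one and pairwise orthogonal rows. Two such matrices are equivalent if they differ by left and right multiplication by unitary monomial matrices. The group $\Aut(H)$ consists of the pairs $(P,Q)$ of unitary monomial matrices with $PH=HQ$, taken modulo the pairs $(\lambda I,\lambda I)$. When $H$ is real, the classical automorphism group, defined with signed permutations, has order $2|\Aut(H)|$.

The order of $\Aut(H)$ is not bounded by a polynomial in $n$. Indeed, the Sylvester matrix $S_k=((-1)^{x\cdot y})_{x,y\in\F_2^k}$ has order $n=2^k$ and $|\Aut(S_k)|=n^2|\GL_k(\F_2)|$. This leads to the following extremal problem.

\begin{problem}\label{problem}
Find a sharp upper bound for $|\Aut(H)|$ in terms of $n$. Is $S_k$ the most symmetric Hadamard matrix of order $2^k$?
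\end{problem}

Earlier work gives three kinds of information. First, real Hadamard matrices are classified up to order $32$ (see \cite{KT}). Second, matrices with doubly transitive groups have been studied through the classification of finite simple groups (\cite{I}, \cite{Ka}, \cite{Mo}, \cite{OC}), and Mar\'oti's bound \cite{Ma} applies when the action is primitive. Third, an automorphism of an arbitrary Hadamard matrix is determined by its effect on $O(\log n)$ suitable rows, which gives $|\Aut(H)|\leq n^{O(\log n)}$; see \cite{L}, and \cite{B} for the method. A careful version of that argument gives $n^{\log_2 n+O(1)}$, but it loses a power of $n$ and does not identify the extremal matrices. We know of no earlier general bound that is attained for infinitely many $n$.

Put
$$
M(n)=n^{2+\log_2 n}\prod_{i\geq 1}\frac{1-2^{-i}}{1-2^{-i}/n}.
$$
For $n=2^k$ the product telescopes, and $M(n)=n^2|\GL_k(\F_2)|$. Our answer to Problem \ref{problem} is as follows.

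\begin{theorem}\label{t.main}
Let $H$ be a real or complex Hadamard matrix of order $n\geq 8$. Then
\begin{itemize}
\item[(a)] $|\Aut(H)|\leq M(n)$.
\item[(b)] Equality holds if and only if $n=2^k$ for an integer $k$ and $H$ is equivalent to $S_k$.
\item[(c)] If $H$ is not equivalent to a Sylvester matrix, then $$|\Aut(H)|\leq 64\,n^{3/2+\log_2 n}.$$
\end{itemize}
\end{theorem}

\begin{remark}
Since $M(n)\geq \frac14 n^{2+\log_2 n}$, part (c) exhibits a gap of order at least $\sqrt n$ below the bound. We do not claim that this exponent is optimal. For $n=2^k$ the gap is at most $(n-1)(n-2)/2$, by Examples \ref{e.fourier}. When $n$ is not a power of $2$, we do not determine the exact maximum.
\end{remark}

Theorem \ref{t.main} comes from an inequality for all subgroups, which controls the order of a group by the lengths of its orbits. Here is its simplest form.

\begin{theorem}\label{t.orbits}
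Let $H$ be a Hadamard matrix of order $n\geq 8$. Let $K$ be a group of permutations of the columns, each of which sends every row to a multiple of a row. If $\beta$ is the geometric mean of the orbit lengths $|Kc|$ over all columns $c$, then $|K|\leq (2n)^{\log_2\beta}$.
\end{theorem}

We prove this by fixing one row at a time and comparing the index of its stabilizer with the decrease of $\log_2\beta$. This decrease is at least the average entropy of the row on the column orbits. Orthogonality bounds that entropy from below, for every row which is not already fixed. It also bounds the index from above in terms of the number of column orbits. The two orthogonality relations that we use are monomial versions of the classical equations for tactical decompositions of symmetric designs \cite{D}. For $S_k$ both estimates are exact at every step, and this yields (a) and (b). For (c), we show that any other matrix has a set of rows or columns which can be fixed at a lower cost. No classification of groups is used.

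A chain of stabilizers also solves the analogous problem for bent functions \cite{R}. These are the functions $f:\F_2^m\to\F_2$ for which the matrix $((-1)^{f(x+y)})_{x,y}$ is Hadamard. Let $\Aut(f)$ be the group of affine permutations $g$ of $\F_2^m$ such that $f\circ g+f$ is affine. Such groups were computed for several families in \cite{De}, and for $m=6$ in \cite{PP}.

\begin{theorem}\label{t.bent}
Let $f$ be a bent function on $\F_2^m$, where $m\geq 2$ is even. Then $|\Aut(f)|\leq 2^m|\Sp_m(\F_2)|$, with equality if and only if $f$ is quadratic.
\end{theorem}

\bigskip

{\em Convention:} From now on $\log$ is to base $2$, and $k=\log n$ need not be an integer. We write $C$ for the set of columns of $H$ and view each row as a function on $C$. The set $R$ of rows is then an orthonormal basis of $\C^C$ for
$$
\langle u,v\rangle=\frac1n\sum_{c\in C}u(c)\overline{v(c)}.
$$

\section{Monomial groups of a Hadamard matrix}

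We call a subgroup $K\subseteq\Sym(C)$ {\em monomial} if its action on $\C^C$ permutes the lines $\C r$, $r\in R$. For such a group we set
$$
b(K)=\frac1n\sum_{c\in C}\log|Kc|.
$$
Thus $0\leq b(K)\leq k$. We have $b(K)=0$ exactly when $K$ is trivial, and $b(K)=k$ exactly when $K$ is transitive. For $x\geq0$, define
$$
\Psi(x)=(k+1)x+\sum_{i\geq1}\log\frac{1-2^{-i}}{1-2^{-x-i}}.
$$

Let $r$ be a row. We denote by $t(r)$ the length of the $K$-orbit of the line $\C r$. The stabilizer of this line acts on it through a group of roots of unity, whose order we denote by $d(r)$. The stabilizer $K_r$ of the function $r$ then satisfies
$$
[K:K_r]=d(r)\,t(r).
$$
We say that $r$ is {\em fixed} if $K_r=K$. Since the rows span $\C^C$, a nontrivial $K$ has a row which is not fixed.

This section establishes the following refinement of Theorem \ref{t.orbits}.

\begin{theorem}\label{t.general}
Assume that $n\geq8$, and let $K$ be a monomial group.
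\begin{itemize}
\item[(a)] $\log|K|\leq\Psi(b(K))$.
\item[(b)] Suppose that equality holds and that $K$ is nontrivial. Then $K$ fixes exactly $n2^{-b(K)}$ rows, and they span the $K$-invariant functions. For every other row $r$, we have $d(r)=2$ and $b(K_r)=b(K)-1$, and equality holds in {\rm (a)} for $K_r$.
\end{itemize}
\end{theorem}

We will argue by induction on $|K|$, passing from $K$ to $K_r$. In the lemmas below, $K$ is a monomial group, $o$ is its number of orbits on $C$, and
$$
b=b(K),\qquad N=n(1-2^{-b}).
$$
Let $\Pi=|K|^{-1}\sum_{g\in K}g$ be the orthogonal projection onto the invariant functions. It replaces a function by its mean on each orbit, and its rank is $o$.

\begin{lemma}\label{l.projection}
If $d(r)\geq2$, then $\Pi r=0$. If $d(r)=1$, then $\|\Pi r\|^2=1/t(r)$.
\end{lemma}

\begin{proof}
In the first case $gr=\zeta r$ for some $g\in K$ and some $\zeta\neq1$, so $\Pi r=\Pi gr=\zeta\Pi r$. In the second case the orbit of the function $r$ consists of $t(r)$ orthonormal functions, and $\Pi r$ is their average.
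\end{proof}

We first deduce an upper bound for the index of $K_r$.

\begin{lemma}\label{l.length}
Exactly $o$ orbits of lines $\C r$ have $d(r)=1$, and $n-o\leq N$. Moreover, $t(r)\leq n-o$ if $d(r)\geq2$, and $t(r)\leq n-o+1$ if $d(r)=1$.
\end{lemma}

\begin{proof}
We have $o=\operatorname{tr}\Pi=\sum_{r\in R}\|\Pi r\|^2$. By Lemma \ref{l.projection}, an orbit of lines contributes $1$ to this sum if $d=1$, and $0$ otherwise. This proves the first assertion. The bounds on $t(r)$ follow, because at least $o$, respectively $o-1$, orbits of lines are different from that of $\C r$. Finally, the inequality between arithmetic and geometric means gives
$$
o=\sum_{c\in C}\frac1{|Kc|}\geq n2^{-b}.
$$
\end{proof}

Next we bound $b(K)-b(K_r)$ from below. For a function $u$ on a nonempty finite set $O$, let $p_z$ be the proportion of points at which $u=z$. Its entropy is $\Ent(u|_O)=\sum_z p_z\log(1/p_z)$, the sum being over the values taken by $u$.

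\begin{lemma}\label{l.entropy}
If $u$ has modulus one and mean $\mu$ on $O$, then $\Ent(u|_O)\geq1-|\mu|^2$.
\end{lemma}

\begin{proof}
Let $p$ be the largest of the $p_z$. If $p\leq1/2$, the entropy is at least $1$. Otherwise put $y=2p-1$. The triangle inequality gives $|\mu|\geq y$. Merging all the less frequent values does not increase the entropy, so
$$
\Ent(u|_O)\geq -p\log p-(1-p)\log(1-p)=1-\sum_{j\geq1}\frac{y^{2j}}{2j(2j-1)\ln2}.
$$
The coefficients of the series are positive and add up to $1$. Hence the series is at most $y^2\leq|\mu|^2$.
\end{proof}

\begin{lemma}\label{l.drop}
For every row $r$, we have
\begin{equation}\label{eq.drop}
b(K)-b(K_r)\geq\sum_O\frac{|O|}{n}\Ent(r|_O),
\end{equation}
where $O$ runs over the orbits of $K$ on $C$. The right side is at least $\log d(r)$. If $d(r)=1$, it is at least $1-1/t(r)$.
\end{lemma}

\begin{proof}
For $c\in O$, the orbit $K_rc$ lies in $\{c'\in O: r(c')=r(c)\}$. Therefore $\log|Kc|-\log|K_rc|\geq\log(1/p_{r(c)})$, where the proportion is computed on $O$. Averaging over $c$ gives \eqref{eq.drop}.

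The distribution of the values of $r$ on $O$ is invariant under multiplication by the $d(r)$-th roots of unity. Hence each $p_z$ is at most $1/d(r)$, and $\Ent(r|_O)\geq\log d(r)$.

By Lemma \ref{l.entropy}, the right side of \eqref{eq.drop} is also at least $1-\|\Pi r\|^2$. The last assertion now follows from Lemma \ref{l.projection}.
\end{proof}

To compare the two bounds, we need some properties of $\Psi$. We also use the function
$$
\rho(x)=\frac{x\log x}{x-1}\quad(x>1),\qquad \rho(1)=0.
$$
It is increasing, since for $x>1$ its derivative has the sign of $x-1-\ln x$.

\begin{lemma}\label{l.psi}
The function $\Psi$ is convex, $\Psi(0)=0$, and $k-1<\Psi'<k+1$. For $x\geq1$, we have
$$
\Psi(x)-\Psi(x-1)=\log\bigl(2n(1-2^{-x})\bigr).
$$
In particular $\Psi(1)=k$. Moreover $M(n)=n2^{\Psi(k)}$.
\end{lemma}

\begin{proof}
Termwise differentiation gives
$$
\Psi'(x)=k+1-\sum_{i\geq1}\frac1{2^{x+i}-1}.
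$$
The sum is positive, decreasing in $x$, and smaller than $\sum_{i\geq 1}2^{1-i}=2$. The formula for $\Psi(x)-\Psi(x-1)$ follows by telescoping. The last assertion follows from $2^{(k+1)k}=n^{k+1}$.
\end{proof}

\begin{lemma}\label{l.step}
Assume that $n\geq8$, and let $r$ be a row which is not fixed. Then
$$
\log[K:K_r]\leq\Psi(b(K))-\Psi(b(K_r)).
$$
If equality holds, then $d(r)=2$, $b(K_r)=b(K)-1$ and $o=n2^{-b}$.
\end{lemma}

\begin{proof}
Write $d=d(r)$, $t=t(r)$ and $b'=b(K_r)$. Since $k\geq3$, we have $\Psi'>2$.

Suppose first that $d\geq2$. By Lemma \ref{l.drop}, the number $e=b-1-b'$ satisfies $e\geq\log(d/2)\geq0$. In particular $b\geq1$. Lemmas \ref{l.psi} and \ref{l.length} give
$$
\Psi(b)-\Psi(b')\geq\log(2N)+2e\geq\log(dN)+e\geq\log(dt).
$$
Equality forces $e=0$, hence $d=2$. It also forces $t=N$, hence $n-o=N$.

Now suppose that $d=1$, so that $t\geq2$. We show that the inequality is strict. Put $\theta=1-1/t$. Lemma \ref{l.drop} gives $0\leq b'\leq b-\theta$, so it is enough to prove
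\begin{equation}\label{eq.strict}
\Psi(b)-\Psi(b-\theta)>\log t.
\end{equation}
By Lemma \ref{l.length}, we have $t\leq N+1$.

Assume that $b\geq1$. Then $N\geq n/2\geq4$. By convexity, the left side of \eqref{eq.strict} is at least $\theta(\Psi(b)-\Psi(b-1))=\theta\log(2N)$. Both $1+1/N$ and $(N+1)^{1/N}$ decrease with $N$, so
$$
\frac{(N+1)^{1+1/N}}{N}\leq\frac54\cdot5^{1/4}<2.
$$
Thus $\log t=\theta\rho(t)\leq\theta\rho(N+1)<\theta\log(2N)$, as required.

Assume finally that $b<1$. Then $t<n/2+1$, so $n\geq2t-1$. By Lemma \ref{l.psi},
$$
\Psi(b)-\Psi(b-\theta)\geq\Psi(\theta)>\Psi(1)-\frac{k+1}{t}=k-\frac{k+1}{t}.
$$
The last number is at least $\log t$ if and only if $n^{t-1}\geq2t^t$. For $t=2,3,4$, this follows from $n\geq8$. For $t\geq5$, we have $n\geq2t-1\geq9t/5$, and $(9/5)^{t-1}\geq2t$ by induction on $t$. This proves \eqref{eq.strict}.
\end{proof}

The two theorems follow.

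\begin{proof}[Proof of Theorem \ref{t.general}]
Part (a) is clear for the trivial group. If $K$ is nontrivial, let $r$ be any row which is not fixed. Lemma \ref{l.step} and the induction hypothesis for $K_r$ give
$$
\log|K|=\log[K:K_r]+\log|K_r|\leq\Psi(b(K)).
$$

Suppose that equality holds. Then, for every such $r$, equality holds both for $K_r$ and in Lemma \ref{l.step}. Hence $d(r)=2$, $b(K_r)=b(K)-1$ and $o=n2^{-b(K)}$. In particular, the rows with $d=1$ are exactly the fixed rows. There are $o$ of them by Lemma \ref{l.length}, so they span the invariant functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.orbits}]
We have $b(K)=\log\beta$, and $\Psi(x)\leq(k+1)x$ by Lemma \ref{l.psi}. Now apply Theorem \ref{t.general}(a).
\end{proof}

\section{Proof of the main theorem}

\begin{definition}
A Hadamard matrix is {\em dephased} if it has a row $r_0$ and a column $c_0$ consisting of ones. After rescaling rows and columns, any Hadamard matrix is dephased at any prescribed row and column. For a dephased matrix, we denote by $\Gamma$ the group of all permutations of $C$ which permute the lines $\C r$. We denote by $G$ the stabilizer of $c_0$ in $\Gamma$.
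\end{definition}

\begin{lemma}\label{l.reduction}
Let $H$ be dephased. The stabilizer of the row index $r_0$ in $\Aut(H)$ is isomorphic to $\Gamma$. Consequently
$$
|\Aut(H)|\leq n|\Gamma|\leq n^2|G|.
$$
The group $G$ is identified with the group of pairs $(\pi,g)\in\Sym(R)\times\Sym(C)$ such that $H(\pi r,gc)=H(r,c)$ for all $r,c$. In particular, $H$ and its transpose have the same group $G$.
\end{lemma}

\begin{proof}
An automorphism is given by permutations $\pi,g$ and functions $p,q$ of modulus one such that
$$
H(\pi r,gc)=p(r)H(r,c)q(c),
$$
where $(p,q)$ is taken up to $(\lambda p,\lambda^{-1}q)$. If $\pi r_0=r_0$, then $q$ is constant, and we normalize it to be $1$. The relation then says that $g\in\Gamma$, and $g$ determines $\pi$ and $p$. If also $gc_0=c_0$, then $p=1$. Conversely, a pair of permutations preserving $H$ fixes its unique row of ones and its unique column of ones.
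\end{proof}

\begin{examples}\label{e.fourier}
Let $F_A$ be the character table of an abelian group $A$ of order $n$. Multiplication by characters shows that $\Aut(F_A)$ is transitive on the rows. The translations lie in $\Gamma$. An element of $G$ sends characters to characters, so $G=\Aut(A)$. Therefore $|\Aut(F_A)|=n^2|\Aut(A)|$. For $n=2^k$ with $k\geq3$ an integer, we obtain the following values.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline $A$ & $|\Aut(A)|$ & $M(n)/|\Aut(F_A)|$\\
\hline $(\Z/2)^k$ & $|\GL_k(\F_2)|$ & $1$\\
\hline $\Z/4\times(\Z/2)^{k-2}$ & $2^{2k-3}|\GL_{k-2}(\F_2)|$ & $(n-1)(n-2)/2$\\
\hline
\end{tabular}
\end{center}

The first line is the Sylvester matrix.
\end{examples}

We record two standard facts. The second is a special case of Lindsey's lemma.

\begin{lemma}\label{l.standard}
Let $H$ be a dephased Hadamard matrix.
\begin{itemize}
\item[(1)] If $H$ is real and the product of any two rows is a row, then $H$ is equivalent to a Sylvester matrix.
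\item[(2)] If a monomial group $K$ fixes $f\geq1$ rows, then $b(K)\leq k-\log f$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), the rows form an elementary abelian $2$-group of order $n$, and the columns are $n$ distinct characters of this group. In (2), each fixed row is constant on every orbit $O$. Bessel's inequality for the indicator function of $O$ gives $f(|O|/n)^2\leq|O|/n$. Hence $|O|\leq n/f$.
\end{proof}

The next two lemmas serve only for the gap in Theorem \ref{t.main}(c). The first measures what is gained from a small invariant set of rows.

\begin{lemma}\label{l.gain}
Let $K\subseteq G$ be a subgroup whose orbits on $R$ have length at most $u$. Let $S\subseteq R$ be a $K$-invariant set of $s$ rows, with $1\leq s\leq u$, and let $K'$ be its pointwise stabilizer. Suppose that
$$
b(K)\leq x\leq\log(2u),\qquad b(K')\leq x-\Delta,\qquad 0\leq\Delta\leq\log(2s).
$$
Then
$$
\log|K|\leq x\log u-\Delta\log(u/s)+\frac92.
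$$
\end{lemma}

\begin{proof}
For subgroups of $G$, we always have $d(r)=1$. By Lemma \ref{l.drop}, passing from such a subgroup $L$ to $L_r$ gives
$$
\log[L:L_r]\leq\rho(t(r))\bigl(b(L)-b(L_r)\bigr),
$$
where $t(r)$ is computed for $L$. Fix the rows of $S$ one at a time, and then the remaining rows. Since $\rho$ is increasing, we get
\begin{align*}
\log|K|&\leq\rho(s)\bigl(b(K)-b(K')\bigr)+\rho(u)b(K')\\
&=\rho(s)b(K)+\bigl(\rho(u)-\rho(s)\bigr)b(K')\\
&\leq\rho(s)\Delta+\rho(u)(x-\Delta).
\end{align*}
It remains to check that $\rho(v)y\leq y\log v+9/4$ for $v\geq1$ and $0\leq y\leq\log(2v)$. This is clear for $v=1$. For $v>1$, the inequalities $\ln v\leq(v-1)/\sqrt v$ and $\ln z\leq 2\sqrt z/\mathrm{e}$ give
$$
\bigl(\rho(v)-\log v\bigr)y=\frac{y\log v}{v-1}\leq\frac{\ln(2v)}{\sqrt v\,(\ln2)^2}\leq\frac{2\sqrt2}{\mathrm{e}\,(\ln2)^2}<\frac94.
$$
\end{proof}

\begin{lemma}\label{l.set}
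Let $H$ be real and dephased. Let $r_1,r_2$ be rows whose product is not a row, and let $K$ be their common stabilizer in $G$. Then $b(K)\leq k-2$, and there is a $K$-invariant set $S\subseteq R\setminus\{r_0,r_1,r_2\}$ with $3\leq|S|\leq n/2$.
\end{lemma}

\begin{proof}
The rows $r_0,r_1,r_2$ are distinct. By orthogonality, the pair $(r_1,r_2)$ takes each of its four values on exactly $n/4$ columns. Hence $4$ divides $n$ and $b(K)\leq k-2$.

Put $\tau(r)=\langle r_1r_2,r\rangle$. This function on $R$ is $K$-invariant, vanishes at $r_0,r_1,r_2$, and satisfies $-1\leq\tau<1$. Evaluating $r_1r_2=\sum_r\tau(r)r$ at $c_0$, and taking norms, gives
$$
\sum_r\tau(r)=\sum_r\tau(r)^2=1.
$$
For distinct rows $r,r'$, we also have
\begin{equation}\label{eq.two}
|\tau(r)+\tau(r')|\leq\frac1n\sum_c|r(c)+r'(c)|=1.
\end{equation}
Finally, two $\pm1$-valued functions with sum zero differ at an even number of points. Since $4$ divides $n$, it follows that $\tau(r)\in\frac4n\Z$ for all $r$.

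Let $S_+$ and $S_-$ be the sets on which $\tau$ is positive and negative. Since $\sum\tau(1-\tau)=0$, the set $S_-$ is nonempty. Thus $\sum_{S_+}\tau>1$, and $|S_+|\geq3$ by \eqref{eq.two}. If $|S_-|\geq3$, we take for $S$ the smaller of $S_+$ and $S_-$. Otherwise $\sum_{S_-}|\tau|\leq1$ by \eqref{eq.two}. Then $\frac4n|S_+|\leq\sum_{S_+}\tau\leq2$, and we take $S=S_+$.
\end{proof}

\begin{proposition}\label{p.gap}
Assume that $n\geq8$ and that $H$ is not equivalent to a Sylvester matrix. Then $H$ can be dephased so that $\log|G|\leq k^2-k/2+6$.
\end{proposition}

\begin{proof}
We will use the inequality
\begin{equation}\label{eq.product}
yz\geq\frac{y+z}{2}-\frac14\qquad\text{for } y,z\geq\frac12.
\end{equation}
Start with any dephasing of $H$.

Suppose first that it is real. By Lemma \ref{l.standard}(1), there are rows $r_1,r_2$ whose product is not a row. Take $K$ and $S$ as in Lemma \ref{l.set}, and put $s=|S|$. The pointwise stabilizer of $S$ in $K$ fixes at least $s+3$ rows. By Lemma \ref{l.standard}(2), we may apply Lemma \ref{l.gain} with
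$$
u=n,\qquad x=k-2,\qquad\Delta=\log\frac{s+3}{4}.
$$
Both $\Delta$ and $\log(u/s)$ are at least $1/2$, and their sum is at least $k-2$. Their product is therefore at least $k/2-5/4$, by \eqref{eq.product}. As $[G:K]\leq n^2$, we obtain
$$
\log|G|\leq2k+k(k-2)-\frac k2+\frac54+\frac92<k^2-\frac k2+6.
$$

Suppose now that some row $r_1$ is not real. Its entries have sum zero, so each of its level sets has at most $n/2$ elements. If $r_1$ took only two values, they would be opposite, hence equal to $\pm1$. So $r_1$ has at least three level sets. Rescaling the rows does not change these sets, and we may therefore dephase $H$ again so that $c_0$ lies in a largest one. There is then a level set $T$ with $c_0\notin T$ and $1\leq s=|T|\leq n/3$.

Let $K$ be the stabilizer of $r_1$ in $G$. It preserves $T$, and its orbits on $C$ have length at most $n/2$. The pointwise stabilizer of $T$ in $K$ fixes at least $s+1$ columns. We apply Lemmas \ref{l.standard}(2) and \ref{l.gain} to the transpose of $H$, with
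$$
u=\frac n2,\qquad x=k,\qquad\Delta=\log(s+1).
$$
Again $\Delta$ and $\log(u/s)$ are at least $1/2$, and their sum is at least $k-1$. As $[G:K]\leq n$, we deduce from \eqref{eq.product} that
$$
\log|G|\leq k+k(k-1)-\frac k2+\frac34+\frac92<k^2-\frac k2+6.
$$
\end{proof}

We now put these results together.

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume that $H$ is dephased. By Lemma \ref{l.reduction}, Theorem \ref{t.general} and Lemma \ref{l.psi},
$$
|\Aut(H)|\leq n|\Gamma|\leq n2^{\Psi(b(\Gamma))}\leq n2^{\Psi(k)}=M(n).
$$
This proves (a). The Sylvester matrices attain the bound by Examples \ref{e.fourier}.

Conversely, suppose that $|\Aut(H)|=M(n)$. Since $\Psi$ is strictly increasing, we have $b(\Gamma)=k$, and equality holds for $\Gamma$ in Theorem \ref{t.general}(a). Thus $\Gamma$ is transitive on $C$, and $r_0$ is its only fixed row. Let $r\neq r_0$ be a row. Theorem \ref{t.general}(b) and \eqref{eq.drop} give $d(r)=2$ and $\Ent(r|_C)\leq1$. Every value of $r$ has frequency at most $1/2$, so $r$ takes exactly two values. They are opposite, and one of them is $r(c_0)=1$. Hence $H$ is real.

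Let $r_1,r_2$ be distinct rows different from $r_0$. Equality holds in Theorem \ref{t.general}(a) for $\Gamma_{r_1}$, and $b(\Gamma_{r_1})=k-1>0$. So this group fixes exactly two rows, namely $r_0$ and $r_1$. In particular it does not fix $r_2$. Hence equality also holds for $K=\Gamma_{r_1}\cap\Gamma_{r_2}$, and $b(K)=k-2>0$. The group $K$ therefore fixes exactly four rows $r_0,r_1,r_2,r_3$, and they span the $K$-invariant functions.

The function $r_1r_2$ is $K$-invariant and orthogonal to $r_0,r_1,r_2$. It is thus a multiple of $r_3$, and evaluation at $c_0$ gives $r_1r_2=r_3$. So the rows are closed under multiplication, and (b) follows from Lemma \ref{l.standard}(1).

Finally, (c) follows from Proposition \ref{p.gap} and the inequality $|\Aut(H)|\leq n^2|G|$.
\end{proof}

\section{Automorphism groups of bent functions}

Let $f$ be a bent function on $V=\F_2^m$. This means that for each $v\neq0$, the derivative $D_vf(x)=f(x+v)+f(x)$ takes both values equally often. Put $L=\Aut(f)\cap\GL(V)$. For $g\in L$, the function $\lambda_g=f\circ g+f$ is linear. For a subspace $U\subseteq V$, let $L_U$ be the pointwise stabilizer of $U$ in $L$. Note that $\lambda_g$ vanishes on $U$ when $g\in L_U$.

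\begin{lemma}\label{l.bent}
Every orbit of $L_U$ on $V$ has length at most $2^m/|U|$.
\end{lemma}

\begin{proof}
Fix $x\in V$ and put
$$
\Phi(y)=\sum_{u\in U}(-1)^{f(y+u)+f(x+u)}.
$$
Expand $\sum_y\Phi(y)^2$ as a sum over pairs $u,u'\in U$. The terms with $u\neq u'$ vanish because $f$ is bent, so $\sum_y\Phi(y)^2=2^m|U|$. For $g\in L_U$ and $u\in U$, we have $f(gx+u)=f(x+u)+\lambda_g(x)$. Hence $\Phi(y)^2=|U|^2$ for every $y$ in the orbit of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bent}]
If $f$ is quadratic, then $\Aut(f)$ consists of the affine permutations whose linear part preserves the polar form of $f$. This form is symplectic, so the order of $\Aut(f)$ is
$$
2^m|\Sp_m(\F_2)|=2^{m(m+3)/2}\prod_{i=1}^{m/2}(1-4^{-i})>\frac23\cdot2^{m(m+3)/2}.
$$
It is therefore enough to show that $f$ is quadratic whenever $|\Aut(f)|>\frac12\cdot2^{m(m+3)/2}$.

Let $\ell$ be a nonzero linear form, with kernel $U$. Fixing a basis of $U$ one vector at a time and using Lemma \ref{l.bent}, we get
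$$
[\Aut(f):L_U]\leq2^m\prod_{j=0}^{m-2}2^{m-j}=\frac12\cdot2^{m(m+3)/2}.
$$
Hence $L_U$ contains an element $g\neq1$. It has the form $g(x)=x+\ell(x)v$ with $v\neq0$, and $\lambda_g$ is either $0$ or $\ell$. On the set $\{\ell=1\}$ we have $D_vf=\lambda_g$, which is constant there. Since $D_vf$ takes both values equally often, it takes the other value on all of $U$. Thus $D_vf$ equals $\ell$ up to a constant.

Distinct forms $\ell$ give distinct vectors $v$, so every nonzero vector arises in this way. All derivatives of $f$ are therefore affine, and $f$ is quadratic.
\end{proof}

\end{document}
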